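\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\epi}{\mathbf{e}}
\newcommand{\tp}[1]{{}^{t}\!#1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
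\DeclareMathOperator{\diag}{diag}

\title[Fourier interpolation in higher rank]{Fourier interpolation formulas over totally real fields and on matrix spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Fourier interpolation on the square roots of a lattice in a cone of positive definite matrices of rank $r$. This includes the node sets of the Hilbert and Siegel modular groups, on which the Radchenko--Viazovska theorem fails. We prove that $r+1$ fractional Fourier transforms give a stable interpolation formula on every sufficiently fine lattice, and that $r$ transforms never do. In particular, for a totally real field of degree $n$, every Schwartz function on $\R^n$ is recovered from $n+1$ transforms sampled at the square roots of a fractional ideal.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Fourier interpolation grew out of elliptic modular forms, and its extension to modular groups of higher rank meets a basic obstruction. In \cite{RV} Radchenko and Viazovska proved that every even Schwartz function on $\R$ satisfies
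\begin{equation}\label{eq_RV}
f(x)=\sum_{k\ge0}a_k(x)f(\sqrt k)+\sum_{k\ge0}\widehat{a_k}(x)\widehat f(\sqrt k)
\end{equation}
with fixed functions $a_k$. Let us recall the mechanism. For $f(x)=e^{\pi i\tau x^2}$, the first sum is a periodic function of $\tau$. The second is, up to an automorphy factor, a periodic function of $-1/\tau$. The two periods generate a free subgroup of $\mathit{PSL}_2(\Z)$, so that no relation obstructs the resulting functional equation. Stoller \cite{St} extended the formula to the spheres of radius $\sqrt k$ in $\R^n$, and Gerbelli-Gauthier and Venkatesh \cite{GV} gave a cohomological approach.

Now let $K$ be a totally real field of degree $n\ge2$ with different $\fd$. We embed $K$ in $\R^n$, and for a fractional ideal $\mathfrak a$ we consider the points $x\in\R^n$ such that $(x_1^2,\dots,x_n^2)\in\mathfrak a$. Radchenko and Stoller \cite{RS} raised the problem of finding an interpolation formula with such nodes, the Hilbert modular group taking the place of $\mathit{PSL}_2(\Z)$. They found that the direct analogue of (\ref{eq_RV}) is false. For $\mathfrak a=\fd^{-1}$, relations in the Hilbert modular group produce infinitely many linearly independent Schwartz functions that vanish at all nodes together with their Fourier transforms. This happens although the density of the nodes grows with the discriminant of $K$.

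\bigskip

The question treated here is which data do give an interpolation formula on these nodes. The same question arises for the Siegel modular group of degree $g$. There the nodes are the $d\times g$ matrices $X$ whose Gram matrix $\tp XX$ lies in a lattice, for example the lattice of half integral matrices.

General density criteria do not answer it. Kulikov, Nazarov and Sodin \cite{KNS} proved interpolation formulas on $\R$ for arbitrary nodes whose gaps near $x$ are a small multiple of $1/|x|$. Adve \cite{Ad} obtained a criterion of this kind in $\R^n$, and earlier discrete uniqueness sets are due to Ramos and Stoller \cite{RaS}. However, the square roots of a fractional ideal leave much larger gaps near the coordinate hyperplanes. For the product lattice $\Z^n$ one can apply (\ref{eq_RV}) in each variable, using $2^n$ partial Fourier transforms, but this argument does not apply to number fields or to symmetric matrices. We know of no previous positive result in these two cases.

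We regard $f$ and $\widehat f$ as the members $\F_0f$ and $\F_{\pi/2}f$ of the family of fractional Fourier transforms $\F_\theta f$. Our answer is that stable interpolation requires exactly \emph{one more transform than the real rank} of the modular group.

\bigskip

The paper is arranged as follows. In section \ref{Sec_phase} we show that $r+1$ transforms control a weighted norm on phase space, where $r$ is the rank. The main tool is a quantitative use of the minimal vectors of Kempf and Ness \cite{KN}. In section \ref{Sec_interpolation} we deduce the interpolation formula. The general plan of that section, which combines a local oscillation estimate with a Fourier invariant norm, follows \cite{KNS} and \cite{Ad}. Section \ref{Sec_necessity} proves that $r$ transforms are not enough. In section \ref{Sec_noninvariant} we treat functions on matrix spaces without rotation invariance.

The statement needs some notation. Fix integers $d_\nu\ge g_\nu\ge1$ for $1\le\nu\le n$, and put
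\[ E=\bigoplus_\nu M_{d_\nu,g_\nu}(\R),\qquad V=\bigoplus_\nu\Sym^{g_\nu}(\R),\qquad H=\prod_\nu \mathit{SO}(d_\nu), \]
\[ r=\sum_\nu g_\nu,\qquad d=\sum_\nu d_\nu,\qquad D=\dim E. \]
Elements of $E$, $V$ and $H$ are viewed as block diagonal matrices. Let $\Omega\subset V$ be the cone of positive definite elements and $Q(X)=\tp XX$. For $\cT\subset V$ we set
\[ \sqrt{\cT}=\{X\in E\mid Q(X)\in\cT\cap\Omega\}. \]
The group $H$ acts on $E$ from the left, and each fibre of $Q$ consists of at most $2^n$ orbits. Let $\cS(E)^H$ be the space of $H$-invariant Schwartz functions. If all $d_\nu=g_\nu=1$, then $H$ is trivial, $r=n$ and this space is the whole of $\cS(\R^n)$.

We call $\cT$ \emph{$\ve$-dense} if it meets every open ball of radius $\ve$ contained in $\Omega$, and \emph{separated} if the distances between its points have a positive lower bound. A lattice with covering radius less than $\ve$ has both properties. Fix $s>D/2+2$ and define
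\[ \|f\|_s^2=\int_0^\pi\!\!\int_E\det(1+Q(X))^s\,|\F_\theta f(X)|^2\,dX\,d\theta, \]
\[ \mu(T)=\prod_\nu\det(1+T_\nu)^{s+(d_\nu-g_\nu-1)/2},\qquad
[f]_{\cT}^2=\sum_{Y\in H\backslash\sqrt{\cT}}\mu(Q(Y))\,|f(Y)|^2. \]

\begin{theorem}[Theorems \ref{thm_interpolation}, \ref{thm_unstable}, \ref{thm_nonunique}, \ref{thm_noninvariant}]
Let $\theta_1,\dots,\theta_m$ be distinct modulo $\pi$.
\begin{enumerate}[$(1)$]
\item If $m\ge r+1$, there is $\ve>0$ with the following property. For every separated $\ve$-dense set $\cT$, the quantities $\|f\|_s^2$ and $\sum_j[\F_{\theta_j}f]_\cT^2$ are comparable on $\cS(E)^H$, and there are continuous functions $a_{j,Y}$ such that
\[ f(X)=\sum_{j=1}^m\ \sum_{Y\in H\backslash\sqrt{\cT}}a_{j,Y}(X)\,\F_{\theta_j}f(Y)\qquad(f\in\cS(E)^H). \]
\item If $m\le r$, the comparison fails for every separated set $\cT$. If moreover $\cT$ is a lattice of rational matrices, the samples vanish on an infinite dimensional subspace of $\cS(E)^H$.
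\item If $m\ge r+1$ and $d_\nu>2g_\nu$ for all $\nu$, then for every sufficiently fine lattice $\Lambda\subset V$, an arbitrary $f\in\cS(E)$ is determined by the restrictions of the $\F_{\theta_j}f$ to $\sqrt\Lambda$.
\end{enumerate}
\end{theorem}

It is the number of transforms that is optimal. We do not determine the best $\ve$, and in contrast to (\ref{eq_RV}) we do not claim that the samples are free of redundancy. Section \ref{Sec_example} writes out the cases of totally real fields and of degree two.

\begin{notation}
We put $\epi(x)=e^{2\pi ix}$ and $\langle X,Y\rangle=\Tr(\tp XY)$, extended bilinearly to complex matrices. For a matrix $A$, we denote by $A^*$ its conjugate transpose, by $|A|=\Tr(A^*A)^{1/2}$ its Euclidean norm and by $\|A\|$ its operator norm. Distances in $E$ and $V$ refer to $|\cdot|$. The inner product and the norm of $L^2$ are written $(\cdot\,,\cdot)$ and $\|\cdot\|_{L^2}$.

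The Fourier transform is $\widehat f(P)=\int f(X)\epi(-\langle P,X\rangle)dX$. The unitary operator $\F_\theta$ multiplies the Hermite functions of degree $k$, formed with $e^{-\pi|X|^2}$, by $e^{-ik\theta}$. It preserves $\cS(E)$ and commutes with orthogonal transformations. It is the tensor product of the corresponding operators in the $r$ columns of $X$, and $\F_\pi f(X)=f(-X)$.

Unless stated otherwise, the constants in $\ll$ and $\asymp$ depend only on $d_\nu$, $g_\nu$, $s$ and the angles $\theta_j$.
\end{notation}

\section{Weighted norms on phase space}\label{Sec_phase}

\subsection{The Bargmann transform}

For $f\in\cS(E)$ and $\zeta=X-iP\in E_\C$ with $X,P\in E$, we put
\[ \Phi_f(\zeta)=\Bigl|\int_Ef(Y)e^{-\pi|Y-X|^2}\epi(-\langle P,Y\rangle)\,dY\Bigr|. \]
This function decreases rapidly. We have $\Phi_f(\zeta)=|\mathcal Bf(\zeta)|e^{-\pi|\zeta|^2/2}$, where
\[ \mathcal Bf(\zeta)=\int_Ef(Y)\exp\Bigl(2\pi\langle Y,\zeta\rangle-\pi|Y|^2-\frac\pi2\langle\zeta,\zeta\rangle\Bigr)dY \]
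is the Bargmann transform. The function $\mathcal Bf$ is entire, and $\mathcal B$ sends Hermite functions of degree $k$ to homogeneous polynomials of degree $k$ (\cite[Chapter 1]{Fo}). Hence
\begin{equation}\label{eq_rotation}
\Phi_{\F_\theta f}(e^{i\theta}\zeta)=\Phi_f(\zeta).
\end{equation}
The mean value inequality for $u\mapsto\mathcal Bf(\zeta+u)e^{-\pi\langle u,\bar\zeta\rangle}$ gives
\begin{equation}\label{eq_mean}
\Phi_f(\zeta)^2\ll\int_{|\zeta'-\zeta|\le1}\Phi_f(\zeta')^2\,d\zeta'.
\end{equation}

We use the two weights
\begin{align*}
w(\zeta)&=\det(1+\re\zeta\zeta^*)^{1/2}=\det(1+X\,\tp X+P\,\tp P)^{1/2},\\
\omega(X)&=w(X)=\det(1+Q(X))^{1/2}.
\end{align*}
Clearly $w(e^{i\theta}\zeta)=w(\zeta)\ge\omega(\re\zeta)$. The norm $(|v|^2+|\tp Xv|^2+|\tp Pv|^2)^{1/2}$ on $\R^d$ grows by at most the factor $1+|\zeta'|$ when $\zeta$ is replaced by $\zeta+\zeta'$. Taking determinants, we get
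\begin{equation}\label{eq_moderate}
w(\zeta+\zeta')\le(1+|\zeta'|)^d\,w(\zeta),
\end{equation}
and the same inequality for $\omega$. Set
\[ I_\theta(f)=\|\omega^s\F_\theta f\|_{L^2},\qquad J(f)=\|w^s\Phi_f\|_{L^2}. \]
Plancherel's theorem in the variable $P$, together with (\ref{eq_rotation}) and (\ref{eq_moderate}), shows that uniformly in $\theta$
\begin{equation}\label{eq_marginal}
I_\theta(f)^2\asymp\int_{E_\C}\omega(\re e^{i\theta}\zeta)^{2s}\,\Phi_f(\zeta)^2\,d\zeta\le J(f)^2.
\end{equation}

\subsection{Control by $r+1$ transforms}

The main result of this section is a converse of (\ref{eq_marginal}).

\begin{proposition}\label{prop_control}
Let $\theta_1,\dots,\theta_m$ be distinct modulo $\pi$, with $m\ge r+1$. For $f\in\cS(E)^H$ we have
\[ J(f)^2\asymp\sum_{j=1}^mI_{\theta_j}(f)^2\asymp\|f\|_s^2. \]
\end{proposition}

The proof uses three lemmas. The number $r+1$ enters through the first one.

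\begin{lemma}\label{lem_Lagrange}
For such angles there is $c>0$ such that every complex $r\times r$ matrix $W$ satisfies
\[ \max_j|\det(1-e^{-2i\theta_j}W)|\ge c. \]
If $m=r+1$ and $\theta_j=(j-1)\pi/m$, we can take $c=1$.
\end{lemma}

\begin{proof}
The polynomial $p(x)=\det(1-xW)$ has degree at most $r$, and $p(0)=1$. By Lagrange interpolation, $p(0)$ is a fixed linear combination of the values $p(e^{-2i\theta_j})$. For equally spaced angles it is their average.
\end{proof}

In general $w(\zeta)$ is not bounded in terms of the $\omega(\re e^{i\theta_j}\zeta)$ up to a constant factor. Such a bound does hold on the cone
\[ \cC=\{\zeta\in E_\C\mid\zeta\zeta^*\text{ is real}\}. \]

\begin{lemma}\label{lem_cone}
Put $\widetilde w(\zeta)=\max_j\omega(\re e^{i\theta_j}\zeta)$. Then $w(\zeta)\ll\widetilde w(\zeta)$ for $\zeta\in\cC$.
\end{lemma}

\begin{proof}
The $\nu$-th block of $\zeta\zeta^*$ is real and positive semi-definite, of rank at most $g_\nu$. Thus $\zeta\zeta^*=R\,\tp R$ for some $R\in E$, and then $\zeta=RU$ with a unitary $r\times r$ matrix $U$. We have $\re e^{i\theta}\zeta=RA_\theta$, where
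\[ A_\theta=\re(e^{i\theta}U)=\tfrac12e^{i\theta}U\bigl(1+e^{-2i\theta}U^{-1}\overline U\bigr). \]
By Lemma \ref{lem_Lagrange}, $|\det A_{\theta_j}|\ge2^{-r}c$ for some $j$. Since $\|A_{\theta_j}\|\le1$, all singular values of $A_{\theta_j}$ are at least $2^{-r}c$. Therefore
\[ (RA_{\theta_j})\,{}^t(RA_{\theta_j})\ge4^{-r}c^2\,\zeta\zeta^*, \]
and the assertion follows on taking determinants.
\end{proof}

Next we show that for invariant $f$, the function $\Phi_f$ is concentrated near $\cC$.

\begin{lemma}\label{lem_minimal}
For almost every $\zeta\in E_\C$ there is $\zeta_0\in\cC$ such that
\[ \Phi_f(\zeta)\le e^{-\pi|\zeta-\zeta_0|^2/2}\,\Phi_f(\zeta_0)\qquad\text{for all }f\in\cS(E)^H. \]
\end{lemma}

\begin{proof}
We may assume $\det({}^t\zeta\zeta)\ne0$. Let $H_\C=\prod_\nu\mathit{SO}(d_\nu,\C)$. By Witt's theorem, the orbit $H_\C\zeta$ consists of those $\zeta'$ with ${}^t\zeta'\zeta'={}^t\zeta\zeta$ for which $\det\zeta'_\nu=\det\zeta_\nu$ whenever $d_\nu=g_\nu$. Hence it is closed, and it contains a point $\zeta_0$ of minimal norm.

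Let $\mathfrak h$ be the Lie algebra of $H$. An element $M\in i\mathfrak h$ is Hermitian and satisfies $\tp M=-M$. Differentiating $|e^{xM}\zeta_0|^2$ at $x=0$, we get $\Tr(M\zeta_0\zeta_0^*)=0$ for all such $M$. Thus $S=\zeta_0\zeta_0^*$ is real, that is, $\zeta_0\in\cC$.

Since $H_\C=\exp(i\mathfrak h)H$, after moving $\zeta_0$ by an element of $H$ we can write $\zeta=e^M\zeta_0$ with $M\in i\mathfrak h$. Transposition shows that $\Tr(e^{xM}S)=\Tr(e^{-xM}S)$ for real $x$. Therefore
\begin{align*}
|\zeta|^2-|\zeta_0|^2&=\Tr\bigl((\cosh2M-1)S\bigr),\\
|\zeta-\zeta_0|^2&=\Tr\bigl((\cosh2M-2\cosh M+1)S\bigr).
\end{align*}
As $\cosh M\ge1$ and $S\ge0$, we obtain $|\zeta-\zeta_0|^2\le|\zeta|^2-|\zeta_0|^2$. Finally, $\mathcal Bf$ is holomorphic and $H$-invariant, hence $H_\C$-invariant. So $\mathcal Bf(\zeta)=\mathcal Bf(\zeta_0)$, which gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop_control}$]
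Let $\zeta$ and $\zeta_0$ be as in Lemma \ref{lem_minimal}. By (\ref{eq_moderate}) and Lemma \ref{lem_cone},
\[ w(\zeta)^{2s}\Phi_f(\zeta)^2\ll e^{-2|\zeta-\zeta_0|^2}\,\widetilde w(\zeta_0)^{2s}\Phi_f(\zeta_0)^2. \]
If $|\zeta'-\zeta_0|\le1$, then $\widetilde w(\zeta')\asymp\widetilde w(\zeta_0)$ and $|\zeta-\zeta'|^2\le2|\zeta-\zeta_0|^2+2$. Thus (\ref{eq_mean}) gives
\[ w(\zeta)^{2s}\Phi_f(\zeta)^2\ll\int_{E_\C}e^{-|\zeta-\zeta'|^2}\,\widetilde w(\zeta')^{2s}\Phi_f(\zeta')^2\,d\zeta'. \]
Integrating over $\zeta$ and using (\ref{eq_marginal}), we get $J(f)^2\ll\sum_jI_{\theta_j}(f)^2$. The opposite inequality is contained in (\ref{eq_marginal}).

Now apply this comparison to $\F_\theta f$. Since $J(\F_\theta f)=J(f)$, it reads $J(f)^2\asymp\sum_jI_{\theta+\theta_j}(f)^2$. The function $I_\theta(f)$ has period $\pi$ in $\theta$, so integration over $[0,\pi]$ gives $J(f)\asymp\|f\|_s$.
\end{proof}

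\section{Interpolation formulas}\label{Sec_interpolation}

In this section we prove the following theorem, in which each angle may have its own set of nodes.

\begin{theorem}[The interpolation formula]\label{thm_interpolation}
Let $\theta_1,\dots,\theta_m$ be distinct modulo $\pi$, with $m\ge r+1$. There is $\ve>0$ such that for all $\ve$-dense sets $\cT_1,\dots,\cT_m$,
\begin{equation}\label{eq_sampling}
\|f\|_s^2\ll\sum_{j=1}^m[\F_{\theta_j}f]_{\cT_j}^2\qquad(f\in\cS(E)^H).
\end{equation}
If the $\cT_j$ are also separated, the opposite inequality holds with a constant depending on them, and there are continuous functions $a_{j,Y}$ such that
\begin{equation}\label{eq_formula}
f(X)=\sum_{j=1}^m\ \sum_{Y\in H\backslash\sqrt{\cT_j}}a_{j,Y}(X)\,\F_{\theta_j}f(Y)\qquad(f\in\cS(E)^H).
\end{equation}
The series converges absolutely at each point, uniformly on $E$, and in the norm $\|\cdot\|_s$.
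\end{theorem}

\subsection{Local geometry of the nodes}

For $X\in E$ and $0<\eta\le1$ we put
\[ G_X=(1+X\,\tp X)^{-1/2},\qquad B(X,\eta)=\{X+G_Xy\mid y\in E,\ |y|\le\eta\}. \]
Then $\|G_X\|\le1$, and $hB(X,\eta)=B(hX,\eta)$ for $h\in H$. From the identity $|G_X^{-1}v|^2=|v|^2+|\tp Xv|^2$ we get
\begin{equation}\label{eq_slow}
\|G_X^{-1}G_Y\|=\|G_YG_X^{-1}\|\le1+|X-Y|.
\end{equation}
Write $G=G_X$ and $A=G_XX$, so that $A\,\tp A+G^2=1$. Then
\begin{equation}\label{eq_q}
Q(X+Gy)-Q(X)=q_{A,G}(y),\qquad q_{A,G}(y)=\tp Ay+{}^ty\,A+{}^ty\,G^2y.
\end{equation}
In particular $|Q(Y)-Q(X)|\le3$ for $Y\in B(X,1)$. The next lemma says that the nodes are dense on the scale of these ellipsoids, even near degenerate $X$.

\begin{lemma}\label{lem_open}
For each $\eta$ there is $\ve(\eta)>0$ such that, for every $X\in E$, the set $Q(B(X,\eta))$ contains an open ball of radius $\ve(\eta)$. This ball lies in $\Omega$.
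\end{lemma}

\begin{proof}
Consider the pairs $(A,G)$ with $A\in E$, with $G\ge0$ symmetric and block diagonal, and with $A\,\tp A+G^2=1$. They form a compact set. Fix one of them. The differential of $q_{A,G}$ at $y$ is
\[ v\mapsto\tp Lv+{}^tv\,L,\qquad L=A+G^2y. \]
If $L$ has rank $r$, this map is onto $V$, since it sends $\frac12L(\tp LL)^{-1}T$ to $T$.

We claim that $L$ has rank $r$ for some $y$. It suffices to treat the $\nu$-th block. Let $p$ be the orthogonal projection onto $\ker G_\nu$, and let $k$ be its rank. Then $pL_\nu=pA_\nu$ has rank $k$, because $(pA_\nu)\,{}^t(pA_\nu)=p$. On the other hand, $(1-p)L_\nu$ can be any matrix with columns in the image of $G_\nu$. This image has dimension $d_\nu-k\ge g_\nu-k$, so the claim follows.

Having rank $r$ is a Zariski open condition, so we can choose such a $y$ with $|y|<\eta$. Let $A'$ and $G'$ vary in the ambient vector spaces. The map $(A',G',y')\mapsto(A',G',q_{A',G'}(y'))$ is a submersion near $(A,G,y)$, hence open there. Thus one fixed ball is contained in $q_{A',G'}(\{|y'|<\eta\})$ for all $(A',G')$ near $(A,G)$. Compactness and (\ref{eq_q}) give the first assertion. The second holds because $\Omega$ is the interior of $Q(E)$.
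\end{proof}

For $Y\in E$ we define the $H$-invariant closed set
\[ U(Y)=\{X\in E\mid HY\cap B(X,1)\ne\emptyset\}. \]
To estimate its volume we use the classical formula (\cite[Theorem 2.1.14]{Mu})
\begin{equation}\label{eq_Wishart}
\int_Eh(X)\,dX=c_E\int_\Omega h^\natural(T)\prod_\nu(\det T_\nu)^{e_\nu}\,dT,\qquad e_\nu=\frac{d_\nu-g_\nu-1}2.
\end{equation}
Here $c_E>0$ is a constant, and $h^\natural(T)$ is the mean of $h$ on $Q^{-1}(T)$, which is a single orbit of $\prod_\nu O(d_\nu)$.

\begin{lemma}\label{lem_volume}
For all $Y\in E$ we have $\displaystyle\int_{U(Y)}\omega(X)^{2s}dX\asymp\mu(Q(Y))$.
\end{lemma}

\begin{proof}
Let $T=Q(Y)$. On $U(Y)$ we have $|Q(X)-T|\le3$, so $\omega(X)^2\asymp\det(1+T)$. It remains to show that $\vol U(Y)\asymp\prod_\nu\det(1+T_\nu)^{e_\nu}$.

By (\ref{eq_slow}), $U(Y)$ contains $B(Y,1/2)$. Let $\mathfrak b\subset Q(B(Y,1/2))$ be a ball of radius $\ve_0=\ve(1/2)$ as in Lemma \ref{lem_open}. Then $Q^{-1}(\mathfrak b)$ is covered by $2^n$ isometric copies of $U(Y)$. Every $T'$ in the concentric ball of half the radius satisfies $T'\ge\ve_0/2$ and $|T'-T|\le3$, so that $\det T'_\nu\asymp\det(1+T_\nu)$. Now (\ref{eq_Wishart}) gives the lower bound.

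For the upper bound it suffices to show, for a single block of size $g$ with exponent $e$, that
\[ \int_{T'>0,\ |T'-T|\le3}(\det T')^{e}\,dT'\ll\det(1+T)^e. \]
This is clear if $e\ge0$. Otherwise $e=-1/2$. We may assume $T=\diag(t_1,\dots,t_g)$ with $t_1\ge\dots\ge t_g$. Write $\det T'=\delta_1\cdots\delta_g$, where $\delta_k$ is the quotient of the leading principal minors of sizes $k$ and $k-1$. Then $\delta_k$ is at least the smallest eigenvalue of the leading $k\times k$ submatrix, so $\delta_k\ge\max(0,t_k-3)$. Moreover $\delta_k$ depends only on that submatrix, and $\delta_k-T'_{kk}$ is independent of $T'_{kk}$. Each entry of $T'$ runs over an interval of length at most $6$. We integrate over the entries $T'_{lk}$ with $l\le k$, successively for $k=g,\dots,1$, beginning each time with $T'_{kk}$. The $k$-th step contributes $O((1+t_k)^{-1/2})$, as required.
\end{proof}

\subsection{An oscillation estimate}

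For $f\in\cS(E)$ we put
\[ f_X(y)=f(X+G_Xy),\qquad f^\sharp(X)=\sup_{|y|\le1}\bigl(|f_X(y)|+|\nabla f_X(y)|\bigr). \]
Let $t=[D/2]+2$, so that $D/2+1<t<s$.

\begin{lemma}\label{lem_oscillation}
For $f\in\cS(E)^H$ we have
\[ \|\omega^sf^\sharp\|_{L^2}\ll I_0(f)^{1-t/s}\,\|f\|_s^{t/s}\ll\|f\|_s. \]
\end{lemma}

\begin{proof}
Fix $X$ and put $F(y)=f_X(y)e^{-\pi|G_Xy|^2}$. Let $\Delta$ be the determinant of the map $y\mapsto G_Xy$ on $E$. A change of variables gives $|\widehat F(G_XP)|=\Delta^{-1}\Phi_f(X-iP)$.

Let $F^+(y)$ be the supremum of $|F|+|\nabla F|$ on the ball of radius $2$ around $y$. Apply the Sobolev inequality of order $t$ on this ball and integrate over $y$. We get
\begin{align*}
\Delta\int_EF^+(y)^2dy&\ll\Delta\int_E|\widehat F(\xi)|^2(1+|\xi|^2)^td\xi\\
&=\int_E\Phi_f(X-iP)^2(1+|G_XP|^2)^t\,dP.
\end{align*}
Suppose that $Y=X+G_Xy$ and $|Y-X|\le1$. By (\ref{eq_slow}), each point of $B(Y,1)$ has the form $X+G_Xy'$ with $|y'-y|\le2$ and $|G_Xy'|\le2$. At such $y'$ the function $e^{\pi|G_Xy'|^2}$ and its gradient are bounded. Using (\ref{eq_slow}) once more to compare $\nabla f_Y$ with $\nabla f_X$, we find $f^\sharp(Y)\ll F^+(y)$. Therefore
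\begin{equation}\label{eq_local}
\int_{|Y-X|\le1}f^\sharp(Y)^2dY\ll\int_E\Phi_f(X-iP)^2(1+|G_XP|^2)^t\,dP.
\end{equation}
On the other hand,
\[ w(X-iP)^2=\omega(X)^2\det(1+G_XP\,\tp P\,G_X)\ge\omega(X)^2(1+|G_XP|^2). \]
Multiply (\ref{eq_local}) by $\omega(X)^{2s}$ and integrate over $X$. By (\ref{eq_moderate}) we obtain
\[ \|\omega^sf^\sharp\|_{L^2}^2\ll\int_{E_\C}\omega(\re\zeta)^{2s-2t}\,w(\zeta)^{2t}\,\Phi_f(\zeta)^2\,d\zeta. \]
The lemma now follows from H\"older's inequality, (\ref{eq_marginal}) and $J(f)\asymp\|f\|_s$.
\end{proof}

If $f$ is $H$-invariant and $X\in U(Y)$, then $|f(Y)|\le f^\sharp(X)$. Hence by Lemma \ref{lem_volume},
\begin{equation}\label{eq_point}
\mu(Q(Y))\,|f(Y)|^2\ll\int_{U(Y)}\omega(X)^{2s}f^\sharp(X)^2\,dX.
\end{equation}
Let $\cT$ be separated. The sets $U(Y)$ with $Y\in H\backslash\sqrt\cT$ have bounded overlap, because $|Q(X)-Q(Y)|\le3$ on $U(Y)$. Summing (\ref{eq_point}) over $Y$, we get
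\begin{equation}\label{eq_upper}
[f]_\cT\le C_\cT\,I_0(f)^{1-t/s}\,\|f\|_s^{t/s}\qquad(f\in\cS(E)^H)
\end{equation}
with a constant $C_\cT$ depending on $\cT$.

\subsection{Proof of Theorem \ref{thm_interpolation}}

Let $0<\eta\le1$ and let $\cT$ be $\ve(\eta)$-dense. By Lemma \ref{lem_open}, for every $X\in E$ there is a node $Y\in\sqrt\cT\cap B(X,\eta)$. Then $X\in U(Y)$ and $|f(X)|\le|f(Y)|+\eta f^\sharp(X)$. Thus for $f\in\cS(E)^H$,
\[ |f(X)|^2\le2\sum_{Y\in H\backslash\sqrt\cT}1_{U(Y)}(X)\,|f(Y)|^2+2\eta^2f^\sharp(X)^2. \]
Integrate this against $\omega^{2s}$. Lemmas \ref{lem_volume} and \ref{lem_oscillation} give
\[ I_0(f)^2\ll[f]_\cT^2+\eta^2\|f\|_s^2, \]
with a constant independent of $\eta$ and $\cT$. We apply this to $\F_{\theta_j}f$ and $\cT_j$, noting that $\|\F_\theta f\|_s=\|f\|_s$. By Proposition \ref{prop_control} there is a constant $C$, independent of $\eta$, such that
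\[ \|f\|_s^2\le C\sum_j[\F_{\theta_j}f]_{\cT_j}^2+C\eta^2\|f\|_s^2. \]
Choose $\eta$ with $C\eta^2\le1/2$ and put $\ve=\ve(\eta)$. This proves (\ref{eq_sampling}).

Now let the $\cT_j$ be separated. The opposite inequality follows from (\ref{eq_upper}). Let $\mathcal H_s\subset L^2(E)$ be the completion of $\cS(E)^H$ for $\|\cdot\|_s$. Since $\mu\ge1$, (\ref{eq_point}) and Lemma \ref{lem_oscillation} show that $\sup|f|\ll\|f\|_s$. Thus $\mathcal H_s$ is a Hilbert space of continuous functions. The sampling map
\[ \mathcal R\colon\mathcal H_s\to\ell^2,\qquad\mathcal Rf=\bigl(\mu(Q(Y))^{1/2}\,\F_{\theta_j}f(Y)\bigr)_{j,Y} \]
is bounded above and below, so it has a bounded left inverse $\mathcal L$. Let $\delta_{j,Y}$ be the standard basis of $\ell^2$ and put $a_{j,Y}=\mu(Q(Y))^{1/2}\mathcal L\delta_{j,Y}$. Then the identity $f=\mathcal L\mathcal Rf$ is (\ref{eq_formula}), with convergence in $\mathcal H_s$ and hence uniform convergence. For fixed $X$, the functional $b\mapsto(\mathcal Lb)(X)$ is bounded on $\ell^2$, which gives absolute convergence. \qed

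\begin{remark}
The free Schr\"odinger evolution $u(\tau,\cdot)$ of $f$, defined by $\widehat u(\tau,P)=e^{-\pi i\tau|P|^2}\widehat f(P)$, satisfies
\[ |u(\tan\theta,X)|=|\cos\theta|^{D/2}\,|\F_\theta f(X\cos\theta)|. \]
Take $\cT_j=(\cos\theta_j)^2\,\cT$. It follows that an $H$-invariant Schwartz solution is determined by its values on $\sqrt\cT$ at any $r+1$ given times, provided that $\cT$ is dense enough in terms of those times.
\end{remark}

\section{Necessity of $r+1$ transforms}\label{Sec_necessity}

In this section we take $m\le r$ angles. Repeating some of them, we may assume that $m=r$. We denote the columns of $X\in E$ by $x_1,\dots,x_r$.

\subsection{The case of separated sets}

\begin{theorem}\label{thm_unstable}
Let $\theta_1,\dots,\theta_r$ be arbitrary and let $\cT_1,\dots,\cT_r$ be separated. Then $(\ref{eq_sampling})$ does not hold with any constant.
\end{theorem}

\begin{proof}
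Suppose that it holds. Combining it with (\ref{eq_upper}) and using $t<s$, we find a constant $C$ such that
\begin{equation}\label{eq_false}
\|f\|_s\le C\max_jI_{\theta_j}(f)\qquad(f\in\cS(E)^H).
\end{equation}
For $L\ge1$ let $f(X)=\prod_kf_k(x_k)$, where $f_k$ has $L^2$-norm $1$ and $\F_{\theta_k}f_k$ is a multiple of $e^{-\pi L^2|x_k|^2}$. Then $f\in\cS(E)^H$. The function $|\F_\theta f|^2$ is the probability density proportional to $\prod_ke^{-2\pi|x_k|^2/v_k(\theta)}$, where
\[ v_k(\theta)=L^{-2}\cos^2(\theta-\theta_k)+L^2\sin^2(\theta-\theta_k). \]
We have $v_j(\theta_j)\le1$ and $v_k(\theta)\le L^2$. By Hadamard's inequality $\omega(X)^2\le\prod_k(1+|x_k|^2)$, hence
\[ I_{\theta_j}(f)^2\ll L^{2s(r-1)}. \]
On the other hand $\omega(X)^2\ge\det Q(X)$, and $\det Q$ is not identically zero since $d_\nu\ge g_\nu$. Rescaling the columns, we get $I_\theta(f)^2\gg\prod_kv_k(\theta)^s$. Therefore
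\[ \|f\|_s^2\gg L^{2sr}\int_0^\pi\prod_k|\sin(\theta-\theta_k)|^{2s}d\theta. \]
This contradicts (\ref{eq_false}) as $L\to\infty$.
\end{proof}

\subsection{The case of rational lattices}

For rational lattices even uniqueness fails. As in \cite{RS}, we look for an operator lying in several right ideals at once. Here it can be written as a product of commuting factors.

\begin{theorem}\label{thm_nonunique}
Let $\theta_1,\dots,\theta_r$ be arbitrary. Assume that for some $N>0$, the diagonal entries of all $T\in\cT$ lie in $N^{-1}\Z$. Then the functions $f\in\cS(E)^H$ such that every $\F_{\theta_j}f$ vanishes on $\sqrt\cT$ form an infinite dimensional space.
\end{theorem}

\begin{proof}
Let $M_k$ be multiplication by $1-\epi(N|x_k|^2)$, and put $\mathcal D_k=\F_{-\theta_k}M_k\F_{\theta_k}$. This is an injective operator on $\cS(E)^H$. The transforms in the columns other than $x_k$ cancel, so $\mathcal D_k$ acts on the variable $x_k$ alone. Hence the $\mathcal D_k$ commute. If $f=\mathcal D_1\cdots\mathcal D_r\varphi$ with $\varphi\in\cS(E)^H$, then $\F_{\theta_j}f$ lies in the image of $M_j$, so it vanishes on $\sqrt\cT$. The map $\varphi\mapsto f$ is injective, which proves the theorem.
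\end{proof}

\section{Functions without invariance}\label{Sec_noninvariant}

In this section we assume that $d_\nu>2g_\nu$ for all $\nu$, and that $\theta_1,\dots,\theta_m$ are distinct modulo $\pi$ with $m\ge r+1$. In this range we can use Poisson summation on $V$, in the manner of Weil \cite{We}, and no invariance is needed.

Let $\mathbb H=V+i\Omega$ be the product of the Siegel upper half spaces of degrees $g_\nu$. Put $\kappa=2^r/c$ with $c$ as in Lemma \ref{lem_Lagrange}. For a lattice $\Lambda\subset V$ with dual lattice $\Lambda^\vee$, we define
\[ \sigma(\Lambda)=\sup_Z\sum_{0\ne B\in\Lambda^\vee}\ \prod_\nu\Bigl|\frac{\det(Z_\nu+i)}{\det(Z_\nu+2B_\nu+i)}\Bigr|^{d_\nu/2}, \]
where $Z$ runs over the points of $\mathbb H$ with $|\det(Z+i)|\le\kappa$.

\begin{theorem}\label{thm_noninvariant}
\begin{enumerate}[$(1)$]
\item There is $N_0$ such that $\sigma(\Lambda)<1$ whenever all non-zero vectors of $\Lambda^\vee$ have length at least $N_0$.
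\item Assume $\sigma(\Lambda)<1$. If $f\in\cS(E)$ and every $\F_{\theta_j}f$ vanishes on $\sqrt\Lambda$, then $f=0$.
\end{enumerate}
\end{theorem}

We first collect the facts we need on the Weil representation (see \cite[Chapter 4]{Fo}). Let $\cG$ be the group of unitary operators on $L^2(E)$ generated by the scalars of modulus one and by the Weil representation of the metaplectic cover of $\prod_\nu\mathit{Sp}(g_\nu,\R)$. It preserves $\cS(E)$, and it contains the multiplication $u(B)$ by $\epi(\langle B,Q(X)\rangle)$ for each $B\in V$. For $Z\in\mathbb H$ let
\[ \varphi_Z(X)=\prod_\nu\det(2\im Z_\nu)^{d_\nu/4}\cdot e^{\pi i\langle Z,Q(X)\rangle}, \]
a unit vector. Each $\gamma\in\cG$ sends $\varphi_i$ to a multiple of $\varphi_{Z(\gamma)}$ for a unique $Z(\gamma)\in\mathbb H$. We have $Z(u(B)\gamma)=Z(\gamma)+2B$. Replacing $\gamma$ by $\F_\theta\gamma$ multiplies the Cayley transform $W=(Z-i)(Z+i)^{-1}$ of $Z=Z(\gamma)$ by $e^{-2i\theta}$.

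The stabilizer $\cK$ of $\C\varphi_i$ contains the $\F_\theta$ and commutes with the harmonic oscillator. Thus its orbits in $\cS(E)$ are bounded. We have the Cartan decomposition $\cG=\cK\mathcal A\cK$, where $\mathcal A$ consists of the unitary dilations of the columns. A Gaussian integral gives, with $Z=Z(\gamma)$,
\begin{equation}\label{eq_Xi}
\Xi(\gamma):=|(\gamma\varphi_i,\varphi_i)|=\prod_\nu\frac{\det(4\im Z_\nu)^{d_\nu/4}}{|\det(Z_\nu+i)|^{d_\nu/2}}.
\end{equation}
This function is invariant under $\cK$ on both sides. The following bound is standard.

\begin{lemma}\label{lem_coefficient}
For $f,\varphi\in\cS(E)$, the quotient $|(\gamma\varphi,f)|/\Xi(\gamma)$ is bounded on $\cG$.
\end{lemma}

\begin{proof}
Let $l_k$ be the number $d_\nu$ belonging to the column $x_k$. All functions in $\cK f$ and $\cK\varphi$ are bounded by a fixed multiple of $\prod_k(1+|x_k|)^{-l_k-1}$. Suppose that $\gamma\in\cK a\cK$, where $a$ dilates $x_k$ by $a_k>0$. Integrating column by column, we bound $|(\gamma\varphi,f)|$ by a constant times $\prod_k\min(a_k,a_k^{-1})^{l_k/2}$. This product is at most $\prod_k(2a_k/(1+a_k^2))^{l_k/2}=\Xi(\gamma)$.
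\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm_noninvariant}$]
(1) For $Z\in\mathbb H$, all singular values of $Z+i$ are at least $1$, because $\im(Z+i)\ge1$. Hence $|\det(Z+i)|\le\kappa$ implies $\|Z+i\|\le\kappa$. Let $\lambda_k$ be the eigenvalues of $B_\nu$. Comparing the singular values of $Z_\nu+2B_\nu+i$ with those of $2B_\nu$, we get
\begin{equation}\label{eq_det}
|\det(Z_\nu+2B_\nu+i)|\ge\prod_k\max(1,2|\lambda_k|-\kappa)\gg\det(1+B_\nu^2)^{1/2}.
\end{equation}
Thus $\sigma(\Lambda)\ll\sum_{B\ne0}\beta(B)$ with $\beta(B)=\prod_\nu\det(1+B_\nu^2)^{-d_\nu/4}$.

In eigenvalue coordinates on the $\nu$-th block, the Jacobian is at most a constant times $\prod_k(1+|\lambda_k|)^{g_\nu-1}$. Since $d_\nu>2g_\nu$, the function $\beta$ is integrable on $V$. It changes by a bounded factor under translations of length at most $1$. For $N_0\ge2$ the open unit balls around the points of $\Lambda^\vee$ are disjoint, so
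\[ \sigma(\Lambda)\ll\int_{|B|\ge N_0-1}\beta(B)\,dB. \]
The right hand side tends to $0$ as $N_0\to\infty$.

\medskip\noindent
(2) Fix $\varphi\in\cS(E)$ and put $M=\sup_{\gamma}|(\gamma\varphi,f)|/\Xi(\gamma)$, which is finite by Lemma \ref{lem_coefficient}. Let $\gamma\in\cG$. Since $Z+i=2i(1-W)^{-1}$, Lemma \ref{lem_Lagrange} provides an angle $\theta=\theta_j$ such that $Z=Z(\F_\theta\gamma)$ satisfies $|\det(Z+i)|\le\kappa$. Put $\gamma_B=\F_{-\theta}u(B)\F_\theta\gamma$, so that $\gamma_0=\gamma$. By (\ref{eq_Xi}),
\begin{equation}\label{eq_contraction}
\sum_{0\ne B\in\Lambda^\vee}\Xi(\gamma_B)\le\sigma(\Lambda)\,\Xi(\gamma).
\end{equation}

The Schwartz function $h=(\F_\theta\gamma\varphi)\,\overline{\F_\theta f}$ vanishes on $\sqrt\Lambda$. Define
\[ \psi(T)=c_E\,h^\natural(T)\prod_\nu(\det T_\nu)^{e_\nu} \]
for $T\in\Omega$, and $\psi(T)=0$ otherwise. All $e_\nu$ are positive, so $\psi$ is continuous on $V$. It decreases rapidly and vanishes on $\Lambda$. By (\ref{eq_Wishart}),
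\[ \int_V\psi(T)\,\epi(\langle B,T\rangle)\,dT=(\gamma_B\varphi,f). \]
These numbers are absolutely summable over $\Lambda^\vee$ by (\ref{eq_contraction}). Hence the Poisson summation formula applies and gives $\sum_{B\in\Lambda^\vee}(\gamma_B\varphi,f)=0$. Separating the term $B=0$, we obtain
\[ |(\gamma\varphi,f)|\le M\sigma(\Lambda)\,\Xi(\gamma). \]
As $\gamma$ was arbitrary, $M\le\sigma(\Lambda)M$, and so $M=0$. In particular $(\varphi,f)=0$ for every $\varphi\in\cS(E)$, which means that $f=0$.
\end{proof}

\section{Examples}\label{Sec_example}

First we return to totally real fields. Let all $d_\nu=g_\nu=1$, so that $E=V=\R^n$, and take the angles $j\pi/(n+1)$ for $0\le j\le n$. Let $K$ be totally real of degree $n$ and $\Lambda=N^{-1}\fd^{-1}$ for a positive integer $N$. Then $\Lambda^\vee=N\mathcal O_K$. Its non-zero vectors have length at least $N\sqrt n$, by the inequality of the arithmetic and geometric means. By Banaszczyk's transference theorem \cite{Ba}, the covering radius of $\Lambda$ times the minimal length in $\Lambda^\vee$ is at most $n/2$. So this covering radius is at most $\sqrt n/(2N)$.

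Theorem \ref{thm_interpolation} therefore gives a number $N(n)$, \emph{independent of the field}, such that for $N\ge N(n)$ and every $f\in\cS(\R^n)$,
\[ f(x)=\sum_{j=0}^n\ \sum_{\alpha}\ \sum_{\pm}a_{j,\alpha,\pm}(x)\,\F_{j\pi/(n+1)}f\bigl(\pm\sqrt{\alpha_1},\dots,\pm\sqrt{\alpha_n}\bigr). \]
Here $\alpha$ runs over the totally positive elements of $N^{-1}\fd^{-1}$, the $\alpha_\nu$ are its conjugates, and the signs are chosen independently. The weight in (\ref{eq_sampling}) is $\mu(\alpha)=N_{K/\Q}(1+\alpha)^{s-1/2}$. In particular three transforms suffice for all real quadratic fields. By Theorem \ref{thm_unstable}, no choice of $n$ angles and of a fractional ideal satisfies (\ref{eq_sampling}). Theorem \ref{thm_nonunique} does not apply to these lattices, and we have not decided whether uniqueness without stability can hold for them with $3\le m\le n$.

Next we consider degree two. Let $n=1$, $g_1=2$ and $d\ge8$, and take the angles $0,\pi/3,2\pi/3$, so that $\kappa=4$. Let $\Lambda$ be $N^{-1}$ times the lattice of half integral matrices, with $N\ge8$. Then $\Lambda^\vee=N\Sym^2(\Z)$. There are $24k^2+2\le26k^2$ matrices in $\Sym^2(\Z)$ whose largest entry in absolute value is $k$. For the corresponding $B\in\Lambda^\vee$, (\ref{eq_det}) gives $|\det(Z+2B+i)|\ge2Nk-4\ge12k$. Hence
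\[ \sigma(\Lambda)\le\sum_{k\ge1}\frac{26k^2}{(3k)^4}=\frac{13\pi^2}{243}<1. \]
By Theorem \ref{thm_noninvariant}, every Schwartz function $f(x,y)$ on $\R^d\times\R^d$ is determined by the values of $f$, $\F_{\pi/3}f$ and $\F_{2\pi/3}f$ at the linearly independent pairs satisfying
\[ |x|^2,\ \ 2\langle x,y\rangle,\ \ |y|^2\in N^{-1}\Z. \]
Two transforms do not suffice for any $N$. For instance, put $f_1(x)=(1-\epi(N|x|^2))e^{-\pi|x|^2}$ and $f(x,y)=f_1(x)\widehat{f_1}(y)$. Then $f\ne0$, and both $f$ and $\widehat f$ vanish at all these pairs.

\end{document}
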